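\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\BX{\mathbb X}
\newcommand\BG{\mathbb G}
\newcommand\BK{\mathbb K}
\newcommand\BN{\mathbb N}
\newcommand\OBN{\overline{\mathbb N}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\bc{\mathbf c}
\newcommand\one{\mathbf 1}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\vep{\varepsilon}
\newcommand\vp{\varphi}

\title[Sharp multiplier theorems on symmetric spaces]{Sharp multiplier theorems on rank one noncompact symmetric spaces}
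\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\BX$ be an $n$-dimensional noncompact symmetric space of rank one. We show that a spherical multiplier is bounded on $L^p(\BX)$ if its boundary value on the critical strip, multiplied by a weight of order $(n-1)|1/p-1/2|$, is an $L^p(\R)$ Fourier multiplier. No Mikhlin--H\"ormander condition is assumed, and the order of the weight is optimal for every $p$. For $1<p<2(n-1)/(n+1)$ we also characterize the $L^p$ spherical multipliers.
\end{abstract}

\maketitle

\section{Introduction}

The Mikhlin--H\"ormander theorem derives the $L^p(\R^n)$ boundedness of a Fourier multiplier from estimates on its derivatives. For radial multipliers there are criteria of another kind. Coifman and Weiss \cite{CW} transfer boundedness from the line, at the cost of a polynomial weight. Heo, Nazarov and Seeger \cite{HNS} show that for $1<p<2(n-1)/(n+1)$ it suffices to test the operator on the dilates of one function. This paper gives sharp criteria of both kinds on symmetric spaces.

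Let $\BX=\BG/\BK$ be a noncompact symmetric space of rank one and dimension $n$, and let $\rho>0$ be the length of the half sum of the positive roots. A bounded $\BG$-invariant operator $B$ on $L^2(\BX)$ has the form $m_B(D)$, where $D=\sqrt{-\Delta-\rho^2}$ and the spherical multiplier $m_B$ is bounded and even. For $p\ne2$ put
\[
\rho_p=|2/p-1|\rho,\qquad T_p=\{\zeta\in\mathbb C:|\operatorname{Im}\zeta|<\rho_p\},\qquad \omega_s(\zeta)=(\zeta^2+4\rho^2)^{s/2}.
\]
By a theorem of Clerc and Stein \cite{CS}, $L^p$ boundedness of $B$ forces $m_B$ to be holomorphic and bounded in $T_p$. Sufficient conditions of Mikhlin--H\"ormander type were found by Stanton and Tomas \cite{ST}, Anker \cite{A} and Ionescu \cite{I2}.

Write $\cM_p$ for the algebra of $L^p(\R)$ Fourier multipliers. Giulini, Mauceri and Meda \cite[Theorem 3.1]{GMM} proved that $B$ is bounded on $L^p(\BX)$ if $\omega_{(n-1)/2}\,m_B$ has boundary values in $\cM_p$ on the larger strip $T_1$. Wr\'obel \cite[Theorem 1.1]{W} moved this hypothesis to $T_p$. In exchange he assumed a Mikhlin--H\"ormander condition of order $N>(n+3)/2$ in a strip $T_q$ with $\rho|1/p-1/q|<1$, and he raised the problem of removing it. Our first theorem removes it, and also lowers the order of the weight from $(n-1)/2$ to the optimal value
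\[
s_p=(n-1)\,|1/p-1/2|.
\]

\begin{theorem}\label{t:1}
Let $p\in(1,\infty)\setminus\{2\}$. Suppose that $m_B$ is even, bounded and holomorphic in $T_p$ and that $(\omega_{s_p}m_B)(\cdot+i\rho_p)\in\cM_p$. Then
\[
\|Bf\|_{L^p(\BX)}\le C_p\,\|(\omega_{s_p}m_B)(\cdot+i\rho_p)\|_{\cM_p}\,\|f\|_{L^p(\BX)}.
\]
For every $\BX$ and $p$ the statement becomes false if $s_p$ is replaced by a smaller number.
\end{theorem}

The case $m_B(\la)=\cos(t\la)/\omega_{s_p}(\la)$ is Ionescu's estimate for the wave equation \cite{I1}, with its growth rate $e^{\rho_p|t|}$.

On homogeneous trees, Celotto, Meda and Wr\'obel \cite{CMW} characterized the $L^p$ spherical multipliers by their boundary values. Whether there is a characterization on $\BX$ was left open in \cite{W}. Our second theorem provides one, in the range of exponents of \cite{HNS}. We write $\cB(x,r)$ for a geodesic ball and $o$ for the origin.

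\begin{theorem}\label{t:2}
Let $n\ge4$ and $1<p<p_n:=2(n-1)/(n+1)$. Then $B$ is bounded on $L^p(\BX)$, or equivalently on $L^{p'}(\BX)$, if and only if
\begin{enumerate}
\item $m_B$ is bounded and holomorphic in $T_p$, and $m_B(\cdot+i\rho_p)\in\cM_p$;
\item $\|B\one_{\cB(o,r)}\|_p\le C\|\one_{\cB(o,r)}\|_p$ for $0<r\le1$.
\end{enumerate}
\end{theorem}

Neither condition can be omitted. The multiplier $\cos\la$ satisfies (1), but $\cos D$ is unbounded (Section \ref{s:pf1}). The radial kernel $(1+r)^{-1}e^{-2\rho r/p}$ lies in $L^p$, so it satisfies (2), but its multiplier blows up at $i\rho_p$. The results of Garrig\'os and Seeger \cite{GS} on radial functions suggest that Theorem \ref{t:2} may hold for $p<2n/(n+1)$, at least on real hyperbolic spaces. We do not prove this. The restriction $p<p_n$ comes from Proposition \ref{p:HNS}, an endpoint estimate of local smoothing type. The estimates which Wang and Yan \cite{WY} deduce from Euclidean local smoothing lose $\vep$ derivatives, so they cannot replace it.

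Section \ref{s:2} collects the preliminaries. In Section \ref{s:3} we treat one dyadic frequency, for functions supported between two horospheres. For Theorem \ref{t:1} we transfer from the line through a $\BG$-equivariant wave packet transform. Transference goes back to \cite{CW}, and to Haase \cite{Ha} for groups of exponential growth. The scale of the packets is that of Seeger, Sogge and Stein \cite{SSS}, and the splitting of the loss $s_p$ into two halves is borrowed from the Hardy spaces for Fourier integral operators \cite{Sm,HPR}. For Theorem \ref{t:2} we adapt the density and atomic decompositions of \cite{HNS}, as Denson \cite{De} did on spheres. In Section \ref{s:4} we sum the pieces without loss, using Littlewood--Paley theory along the horospheres. The theorems are proved in Section \ref{s:5}.

By duality we may and do assume $1<p<2$. Implicit constants never depend on the frequency index $j$. The letter $\vep$ denotes a positive number which may change from line to line.

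\section{Background and preliminary results}\label{s:2}

\subsection{Symmetric spaces of rank one}
The facts in this subsection can be found in \cite{H}, \cite{ST} and \cite[Appendix A]{I1}. Let $\alpha$ be the simple root, $\alpha(H_0)=|H_0|=1$, and $a_u=\exp(uH_0)$. We use the Iwasawa coordinates $x=(v,u)=va_uo$, where $v\in\BN$ and $u\in\R$, and we put $|x|=d(x,o)$. For $v=\exp(X+Y)$ with $X\in\mathfrak g_\alpha$ and $Y\in\mathfrak g_{2\alpha}$, let $|v|=(|X|^4+|Y|^2)^{1/4}$ and $\|v\|=|X|+|Y|$. The set $\{|v|\le R\}$ has measure $cR^{2\rho}$. We have
\begin{gather}
dx=e^{-2\rho u}dv\,du,\qquad e^{-\rho u}D^2e^{\rho u}=-\partial_u^2+e^{2u}L+e^{4u}L',\label{e:lap}\\
e^{u+|x|}\asymp1+e^{2u}+|v|^2.\label{e:dist}
\end{gather}
Here $L\ge0$ is the left invariant sublaplacian of $\BN$, and $L'\ge0$ is the Laplacian in the central variable $Y$. For $\bar z=\exp(X+Y)\in\OBN$, with suitably normalized norms,
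\begin{equation}\label{e:H}
u(\bar z^{-1}o)=-H(\bar z),\qquad e^{2H(\bar z)}=(1+|X|^2)^2+|Y|^2.
\end{equation}
A \emph{slab} is a set $\Sigma=\{u\in J\}$ with $J$ a bounded interval. Constants may depend on the slab. The area $\delta(r)$ of a sphere of radius $r$ is comparable to $r^{n-1}$ for $r\le1$ and to $e^{2\rho r}$ for $r\ge1$.

The operator $\gamma(D)$ has the radial kernel $k_\gamma=\int_0^\infty\gamma(\la)\vp_\la\,d\nu(\la)$, where
\[
\vp_\la(x)=\int_\BK e^{(i\la+\rho)u(kx)}dk,\qquad d\nu=c\,|\bc(\la)|^{-2}d\la,
\]
and $\la\bc(\la)$ is a nowhere vanishing elliptic symbol of order $(3-n)/2$ on $\R$. For $\la>0$ and fixed $0<\eta<\rho$,
\begin{equation}\label{e:sph}
|\vp_\la(r)|\lesssim\min\big(1,|\bc(\la)|\,\delta(r)^{-1/2}\big),\qquad \vp_0(r)\le\vp_{i\eta}(r)\asymp e^{(\eta-\rho)r}.
\end{equation}
For $r\ge1$ there are symbols $b(\cdot,r)$ of order zero, uniformly in $r$, such that
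\begin{equation}\label{e:HC}
\vp_\la(r)=e^{-\rho r}\sum_\pm\bc(\pm\la)\,b(\pm\la,r)\,e^{\pm i\la r}.
\end{equation}
In the noncompact picture, Helgason's Plancherel theorem says that
\begin{equation}\label{e:Pl}
F\mapsto\int_0^\infty\!\!\int_{\OBN}F(\la,\bar v)\,e^{(i\la+\rho)u(\bar v^{-1}x)}\,d\bar v\,d\nu(\la)
\end{equation}
is unitary from $L^2(d\nu\,d\bar v)$ onto $L^2(\BX)$ and carries multiplication by $\la$ to $D$.

We write $\gamma(\la)=\int\widehat\gamma(t)e^{i\la t}dt$. Let $PW$ be the class of even $\gamma$ with $\widehat\gamma\in C_c^\infty$. If $\widehat\gamma$ is supported in $[-R,R]$ we say that $\gamma$ has type $R$, and then $k_\gamma$ is supported in $|x|\le R$. We call $\gamma$ a \emph{strip symbol} if it is even and holomorphic in $T_1$ and $|\gamma^{(k)}(\zeta)|\le C_k(1+|\zeta|)^{-k}$ there for all $k$. In that case $\gamma(D)$ is bounded on $L^p$, with norm controlled by finitely many $C_k$ \cite{ST,A}.

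\subsection{Decompositions of functions}
Let $P_\tau=e^{-\tau L}$ and $Q_\tau=\tau Le^{-\tau L}$ act in the variable $v$. They are convolutions with dilates of Schwartz functions on $\BN$ \cite{FS}. Hence they are uniformly bounded on every $L^q(\BX)$, and they preserve support in a slab. By \eqref{e:lap} they commute with functions of $D$. On $L^2$,
\begin{equation}\label{e:Cal}
4\int_0^\infty Q_\tau^2\,\frac{d\tau}\tau=I,\qquad 4\int_\sigma^\infty Q_\tau^2\,\frac{d\tau}\tau=P_{2\sigma}+Q_{2\sigma}.
\end{equation}

Fix a real $\beta\in PW$ of type $1$ which vanishes to order $10n$ at $0$ and has no zeros in $[1/2,2]$. For $j\ge1$ put $\beta_j=\beta(2^{-j}\cdot)$. Then $k_{\beta_j}$ is supported in $|x|\le2^{-j}$, and $|\nabla^kk_{\beta_j}|\lesssim2^{j(n+k)}$. Interpolation between $L^1$ and $L^2$ gives
\begin{equation}\label{e:LP}
\Big\|\sum_j\beta_j(D)g_j\Big\|_p^p\lesssim\sum_j\|g_j\|_p^p,\qquad
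\Big\|\sum_{i\in\mathbb Z}Q_{4^i\tau}g_i\Big\|_p^p\lesssim\sum_i\|g_i\|_p^p .
\end{equation}
Let $\|f\|_{p,\ell}$ denote the $L^p$ norm of $x\mapsto\|f\|_{L^\infty(\cB(x,\ell))}$. For $\ell\le1$, partition $\BX$ into cells of diameter less than $\ell$ and measure $\asymp\ell^n$. Then
\begin{equation}\label{e:cells}
f=\sum_ic_ie_i,\qquad \sum_i\ell^n|c_i|^p\lesssim\|f\|_{p,\ell}^p,
\end{equation}
where $|e_i|\le1$ and $e_i$ is supported in the $i$th cell.

\begin{lem}\label{l:atoms}
Let $f$ be bounded with compact support. Then $f=\sum_Ib_I$, where $b_I$ is supported in a ball $\cB_I$ of radius $\ell_I\in\{1,\frac12,\frac14,\dots\}$ meeting $\operatorname{supp}f$, $|b_I|\le c_I$, $\int b_I=0$ if $\ell_I<1$, and $\|\sum c_I\one_{3\cB_I}\|_p\lesssim\|f\|_p$. Put $f_\ell=\sum_{\ell_I=\ell}b_I$ and $N_\ell=\|\sum_{\ell_I=\ell}c_I\one_{3\cB_I}\|_p$. Then
\begin{equation}\label{e:atoms}
\sum_\ell N_\ell^p\lesssim\|f\|_p^p,\qquad\|f_\ell\|_{p,2\ell}\le N_\ell,\qquad
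\|\beta_j(D)f_\ell\|_{p,2^{-j}}\lesssim2^j\ell N_\ell\quad\text{if }2^j\ell<1.
\end{equation}
\end{lem}

\begin{proof}
By a partition with bounded overlap and by homogeneity, we may assume that $f$ is supported in a fixed small cube in the coordinates $(\log v,e^{-2\rho u})$. In these coordinates $dx$ is a multiple of Lebesgue measure. Let $2^{k_0}$ be the least power of $2$ not below the mean of $|f|$, and let $g_k$ be the good part in the Calder\'on--Zygmund decomposition at height $2^k$. Then $f=g_{k_0}+\sum_{k\ge k_0}(g_{k+1}-g_k)$. The difference $g_{k+1}-g_k$ is a sum of mean zero functions of size $O(2^k)$, supported in the cubes selected at height $2^k$. The sum of $2^k\one_Q$ over all selected cubes $Q$ is dominated by the dyadic maximal function of $f$. Dilating the cubes changes its $L^p$ norm by a bounded factor, by duality and the maximal theorem. The first two inequalities in \eqref{e:atoms} are immediate. The third follows from $\int b_I=0$ and the bound for $\nabla k_{\beta_j}$.
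\end{proof}

\subsection{Comparison with multipliers on the line}
Let $\cA_p$ be the algebra of even bounded holomorphic functions $m$ on $T_p$ with $\|m\|_{\cA_p}=\|m(\cdot+i\rho_p)\|_{\cM_p}<\infty$. For bounded even $\gamma$ put
\[
\gamma^0=e^{\rho u}\gamma(-i\partial_u)e^{-\rho u}.
\]
This operator on $L^2(\BX)$ acts in $u$ only. If $\gamma$ is bounded and holomorphic in $T_p$, a shift of contour shows that $e^{-2\rho u/p}\gamma^0e^{2\rho u/p}$ is the Fourier multiplier $\gamma(\cdot-i\rho_p)$. Hence $\|\gamma^0\|_{p\to p}=\|\gamma\|_{\cA_p}$.

The next lemma uses the finite propagation argument of \cite{A}.

\begin{lem}\label{l:ker}
If $m\in\cA_p$ and $\gamma\in PW$ has type $R$, then $\|k_{m\gamma}\|_p\le C_R\|m\|_{\cA_p}\|\widehat\gamma\|_{C^{n+1}}$.
\end{lem}

\begin{proof}
Let $F=\widehat{m\gamma}$. Then $e^{\rho_pt}F$ is the image of $e^{\rho_pt}\widehat\gamma$ under the multiplier $m(\cdot+i\rho_p)$. So the numbers $c_l=\|e^{\rho_pt}F\|_{W^{n+1,p}(l,l+1)}$ have $\ell^p$ norm at most $C_R\|m\|_{\cA_p}\|\widehat\gamma\|_{C^{n+1}}$. The values of $k_{m\gamma}$ in $|x|>l$ do not depend on the values of $F$ in $[-l,l]$. The inequalities of H\"older and Sobolev and Plancherel's theorem therefore give, for $l\ge0$,
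\[
\|k_{m\gamma}\|_{L^p(l<|x|<l+1)}\lesssim e^{\rho_pl}\|F\|_{W^{n,2}(l-1,\infty)}\lesssim\sum_{l'\ge l-1}e^{-\rho_p(l'-l)}c_{l'}.
\]
Now apply Young's inequality.
\end{proof}

The following estimate is in the spirit of the transference results in \cite{I2,CMW}.

\begin{lem}\label{l:comp}
Let $\gamma$ be bounded and even, with $k_\gamma\in L^p$. If $f$ is supported in a slab, then
\[
\|\gamma(D)f\|_p\lesssim\|k_\gamma\|_p\|f\|_p,\qquad
\|(\gamma(D)-\gamma^0)P_\tau f\|_p\lesssim\tau^{-\vep}\|k_\gamma\|_p\|f\|_p\quad(\tau>0).
\]
\end{lem}

\begin{proof}
With $K(w,u,u')=k_\gamma(d(a_uo,wa_{u'}o))$ we have
\[
\gamma(D)f(v,u)=\iint f(vw,u')K(w,u,u')e^{-2\rho u'}dw\,du'.
\]
Replacing $f(vw,u')$ by $f(v,u')$ gives $\gamma^0f$. Indeed, $\int|k_\gamma|\vp_0<\infty$, so the Abel transform of $k_\gamma$ is integrable and has Fourier transform $\gamma$. On $L^p(\BN)$ we have $\|P_\tau g(\cdot\,w)-P_\tau g\|_p\lesssim\min(1,|w|\tau^{-1/2})\|g\|_p$. By Minkowski's inequality and dilation, both claims reduce to
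\[
\int_\R\Big(\int_\BN|k_\gamma(wa_uo)|(1+|w|)^{2\vep}dw\Big)^pe^{-2\rho u}du\lesssim\|k_\gamma\|_p^p .
\]
Since $p<2$, for small $\vep$ there is $b$ with $\rho(p-1)+\vep p<b<\rho$. By H\"older's inequality and \eqref{e:dist}, the left side is at most a constant times
\[
\int_\BX|k_\gamma|^p(1+|v|)^{2b}dx\lesssim\int_\BX|k_\gamma|^pe^{b(u+|x|)}dx=\int_\BX|k_\gamma|^pe^{b|x|}\vp_{i(\rho-b)}\,dx .
\]
The claim follows from \eqref{e:sph}.
\end{proof}

We record an instance of the known principle that convolutors pass to quotients by amenable normal subgroups.

\begin{cor}\label{c:nec}
If $B=m(D)$ is bounded on $L^p(\BX)$, then $\|m\|_{\cA_p}\le\|B\|_{p\to p}$.
\end{cor}

\begin{proof}
By \cite{CS}, $m$ is bounded and holomorphic in $T_p$. Let $\gamma(D)$ be $B$ composed with averaging over balls of radius $r$, so that $k_\gamma\in L^p$. Let $h_\tau$ be the heat kernel of $L$, and let $g\in C_c^\infty(\R)$. Apply Lemma \ref{l:comp} to $f=h_\tau(v)g(u)$, divide by $\|h_{2\tau}\|_p\asymp\|h_\tau\|_p$, and let $\tau\to\infty$. This gives $\|\gamma^0\|_{p\to p}\le\|B\|_{p\to p}$. Finally, $\gamma\to m$ boundedly on $\R+i\rho_p$ as $r\to0$.
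\end{proof}

\subsection{Two estimates in a slab}
The first is an inequality of Morawetz type.

\begin{lem}\label{l:Mor}
For every slab $\Sigma$ we have $\int_\R\|\cos(tD)g\|_{L^2(\Sigma)}^2dt\lesssim\|g\|_2^2$.
\end{lem}

\begin{proof}
Let $g\in C_c^\infty$ be real, $w=e^{-\rho u}D^{-1}\sin(tD)g$, and $V=e^{2u}L+e^{4u}L'$. Then $w_{tt}=w_{uu}-Vw$. In $L^2(dv\,du)$ we have $\|w_t\|^2+\|w_u\|^2+\langle Vw,w\rangle=\|g\|_2^2$. For $b(u)=(1+e^u)^{-1}$, integration by parts gives
\[
2\frac d{dt}\langle bw_u,w_t\rangle=\langle-b'w_t,w_t\rangle+\langle-b'w_u,w_u\rangle+\langle(bV)'w,w\rangle .
\]
Here $-b'>0$ and $(bV)'\ge0$. Integrate in $t$, and note that $w_t=e^{-\rho u}\cos(tD)g$.
\end{proof}

For $w\in C_c^\infty(\BX)$ and $g\in\BG$ put $w_g=w(g^{-1}\cdot)$ and
\[
W_wf(g)=\langle f,w_g\rangle .
\]
Both $W_w:L^1(\BX)\to L^1(\BG)$ and $W_w^*:L^1(\BG)\to L^1(\BX)$ have norm at most $\|w\|_1$. Also $W_w\cos(tD)=W_{\cos(tD)w}$. If $w$ is real and radial, then $W_w$ is convolution with $w$.

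\begin{lem}\label{l:hor}
Let $w,w'\in C_c^\infty(\BX)$. Let $\sigma$ be a smooth real function near their supports, with $|d\sigma|=1$ and $|\nabla^2\sigma|\lesssim1$. Suppose that $\La\ge1$ and
\[
\|w\|_1+\|w'\|_1+\La^{-1/2}\|dw'-\La w\,d\sigma\|_1\le A.
\]
If $f$ is supported in a slab and $\La^{-1}\le\ell\le\La^{-1/2}$, then $\|W_wP_{\ell^2}f\|_1\lesssim A(\La\ell)^{-1/2}\|f\|_1$.
\end{lem}

\begin{proof}
Let $\|f\|_1=1$, $h=P_{\ell^2}f$ and $\theta=(\La\ell)^{-1/2}\ge\La^{-1/4}$. Let $\cY$ be the left invariant field on $\BN$ given by a unit vector of $\mathfrak g_\alpha$. It is divergence free on $\BX$, and in the slab $|\cY|\asymp1$ and $|\nabla\cY|\lesssim1$. Moreover $\|h\|_1\le1$ and $\|\cY h\|_1\lesssim\ell^{-1}$. Put $c_g=\cY\sigma_g$, so that $|\cY c_g|\lesssim1$. Split $w_g$ by a smooth function of $c_g/\theta$ into a part where $|c_g|\le2\theta$ and a part where $|c_g|\ge\theta$.

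Fix $x$, and replace $g$ by $kg$ with $k$ in the stabilizer of $x$. This does not change $w_g(x)$. Since the rank is one, it distributes $d\sigma_g(x)$ uniformly over the unit sphere. So the first part contributes $O(\theta A)$ to $\|W_wh\|_1$.

In the second part write $w_g=(\La c_g)^{-1}[\cY w'_g-(dw'-\La w\,d\sigma)_g(\cY)]$, and integrate the first term by parts. The contribution is at most a constant times
\[
A\big[(\La\theta\ell)^{-1}+(\La\theta^2)^{-1}+\La^{-1/2}\theta^{-1}\big]\lesssim\theta A.\qedhere
\]
\end{proof}

\section{Estimates at a single frequency}\label{s:3}

In this section $\La=2^j$ and $j\ge j_0$, where $j_0$ is a large constant. A quantity is \emph{negligible} if it is $O(\La^{-N})$ for every $N$. We call a sequence of operators $(B_j)$ \emph{admissible} if
\begin{align}
\|B_jf\|_p&\lesssim(2^j\ell)^{-\vep}\|f\|_{p,\ell},\label{e:A1}\\
\|B_jP_{\ell^2}f\|_p&\lesssim(2^j\ell)^{-\vep}\|f\|_p\label{e:A2}
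\end{align}
for $2^{-j}\le\ell\le2^{-j/2}$ and $f$ supported in any fixed slab. After halving $\vep$, \eqref{e:A1} then holds for $2^{-j}\le\ell\le1$. Our goal is to produce two classes of admissible sequences.

\subsection{Wave packets}
Choose a real $\psi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}(\beta^4\psi^2)(2^{-j}\la)=1$ for $\la>0$. A \emph{bump} is a function $\chi(\exp Z)$ on $\OBN$ which is supported in $|Z|\lesssim\La^{-1/2}$ and whose derivatives of each order $k$ are $O(\La^{(n-1)/4+k/2})$. Put
\[
\Psi(s)=\int_0^\infty e^{i\la s}\psi(\la/\La)\,d\nu(\la),\qquad\Phi^t=e^{\rho u}\Psi(u+t),\qquad
\phi_\chi^t(x)=\int_{\OBN}\chi(\bar v)\Phi^t(\bar v^{-1}x)\,d\bar v .
\]
Then $|\Psi(s)|\lesssim\La^n(1+\La|s|)^{-N}$. By \eqref{e:Pl}, $\phi^t_\chi=e^{itD}\phi^0_\chi$, and the spectral measure of $\phi_\chi^0$ is $\|\chi\|_2^2\,\psi^2(\la/\La)\,d\nu$.

\begin{lem}\label{l:wp}
Fix $R$. The following statements hold for large $\La$, uniformly in $t\in\R$ and in the bump $\chi$.
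\begin{enumerate}
\item If $|v|\le R$ and $u\le R$, then for every $N$
\[
|\phi^t_\chi(v,u)|\lesssim\La^{n-(n-1)/4}e^{\rho u}\big(1+\La|u+t|+\La^{1/2}\|v\|\big)^{-N}.
\]
\item $\|\phi^t_\chi\|_{L^1(\cB(o,|t|+R))}\lesssim\La^{(n-1)/4}e^{\rho|t|}$.
\item The $L^2$ norm of $\phi^0_\chi$ outside a fixed ball is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\bar v=\exp Z$ near the identity and $|v|\le R$, the element $\bar v^{-1}v$ lies in the open Bruhat cell. So $\bar v^{-1}v=v'ma_s\bar v'$, where $m\in\BK$ centralizes $H_0$ and all factors depend smoothly on $(Z,v)$. Thus
\begin{equation}\label{e:Bru}
\bar v^{-1}va_uo=v'ma_{s+u}(a_{-u}\bar v'a_u)o .
\end{equation}
Conjugation by $a_{-u}$ scales the coordinates of $\OBN$ by $e^u$ and $e^{2u}$. Hence, for $u\le R$, the $\BN$-coordinate of $\bar v^{-1}x$ is bounded, and so are $\Theta(Z)=u(\bar v^{-1}x)-u(x)$ and each of its $Z$-derivatives. We have $\Theta(0)=0$. In terms of the normalized Killing form,
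\[
d\Theta(0)Z=-\langle Z,\operatorname{Ad}(v)H_0\rangle=\langle Z,X+2Y\rangle,\qquad v=\exp(X+Y),
\]
so $|\nabla\Theta(0)|\asymp\|v\|$. Now
\[
\phi^t_\chi(x)=e^{\rho u}\iint e^{i\la(t+u+\Theta(Z))}e^{\rho\Theta(Z)}\chi(\exp Z)\psi(\la/\La)\,dZ\,d\nu(\la).
\]
In the variables $\xi=\la/\La$ and $Z'=\xi\La^{1/2}Z$, the phase is $\La(t+u)\xi+\La^{1/2}\nabla\Theta(0)\cdot Z'$ plus a function with bounded derivatives. The integral is therefore $\La^{n-(n-1)/4}$ times the Fourier transform of a function in a bounded subset of $C_c^\infty(\R^n)$. This gives (1).

(2) The horoball $\Omega_T=\{\bar wa_ro:\bar w\in\OBN,\ r\le T\}$ is $\OBN$-invariant and contains $\cB(o,T)$. Since $r=\lim_{s\to\infty}(|a_sx|-s)$, \eqref{e:dist} shows that $|v|^2\lesssim e^{u+T}$ on $\Omega_T$.

Let $t\ge0$. Then
\[
\int_{\Omega_{t+R}\cap\{|u+t|>1\}}|\Phi^t|\,dx\lesssim e^{\rho t}\int_{|s|>1}|\Psi(s)|\,ds .
\]
By $\OBN$-invariance, this part of $\Phi^t$ contributes $O(e^{\rho t})$ to $\|\phi^t_\chi\|_{L^1(\Omega_{t+R})}$. By \eqref{e:Bru}, the rest of $\Phi^t$ affects $\phi_\chi^t$ in $\Omega_{t+R}$ only on a set $\{|v|\le C,\ |u+t|\le C\}$. On that set we integrate (1). We obtain
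\begin{equation}\label{e:horo}
\|\phi^t_\chi\|_{L^1(\Omega_{t+R})}\lesssim\La^{(n-1)/4}e^{\rho t},\qquad t\ge0 .
\end{equation}

Let $t=-T<0$. A change of variables gives $\phi_\chi^{-T}(a_Tx)=e^{-\rho T}\phi^0_{\chi_T}(x)$, where $\chi_T(\bar v)=\chi(a_T\bar va_{-T})$. Conjugation by $a_T$ contracts the natural left invariant Riemannian metric of $\OBN$. So the left invariant derivatives of $\chi_T$ obey the bounds for a bump, and the $\La^{-1/2}$-neighbourhood of its support has measure $O(e^{2\rho T}\La^{-(n-1)/2})$. A partition of unity writes $\chi_T$ as a sum of $O(e^{2\rho T})$ left translates of bumps. Apply \eqref{e:horo} with $t=0$ to each of them, and use $\Omega_{T+R}=a_T\Omega_R$ and the $\OBN$-invariance of $\Omega_R$.

(3) In the coordinates $x=\bar wa_ro$ we have $dx=c\,e^{2\rho r}d\bar w\,dr$. Put $\bar z_r=a_r\bar za_{-r}$ and $d\mu=e^{-\rho H}d\bar z$. The substitution $\bar v=\bar w\bar z_r$ gives
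\[
e^{\rho r}\phi_\chi^0(\bar wa_ro)=\int\chi(\bar w\bar z_r)\Psi(r-H(\bar z))\,d\mu(\bar z).
\]
We estimate this in $L^2(d\bar w)$ by Minkowski's inequality, using $H\ge0$ and $\mu\{s\le H\le s+1\}\lesssim1$. Insert a smooth cutoff in $(r-H)/(1+|r|)$, equal to $1$ near $0$ and supported in $[-1/4,1/4]$. The error is $O(\La^{-N}(1+|r|)^{-N})$. The remaining integral vanishes for $r\le-1$, and it has bounded support for $|r|\le1$.

Let $r\ge1$, so that $r/2\le H\le3r/2$. Let $\cR=X\partial_X+2Y\partial_Y$ be the generator of the dilations of $\OBN$. By \eqref{e:H},
\[
\cR H=2-2(1+|X|^2)e^{-2H}\ge2-2e^{-H},\qquad\operatorname{div}\cR=2\rho.
\]
The field $\cZ=(\cR H)^{-1}\cR$ satisfies $\cZ H=1$. Its divergence with respect to $\mu$ is $\operatorname{div}\cZ-\rho$, which is $O(e^{-H})$ together with all its $\cZ$-derivatives. Also $\|\bar z_r\|\lesssim e^{-r/4}$, so for $k\ge1$ the function $\cZ^k[\chi(\bar w\bar z_r)]$ has $L^2(d\bar w)$ norm $O(\La^{k/2}e^{-r/4})$. Integrate by parts $k$ times with $\cZ$. The $k$th primitive of $\Psi$ is $O(\La^{n-k}(1+\La|s|)^{-N})$, and derivatives of the cutoff live where $|r-H|\gtrsim r$. We get the bound $\La^{n-k/2}r^{-2}$, which proves (3).
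\end{proof}

Fix a bump with $\|\chi\|_2=1$ and write $\phi^t=\phi^t_\chi$. Let $\phi_j$ be $\phi^0$ times a fixed $C_c^\infty$ function equal to $1$ on the ball in (3). Then $\phi_j-\phi^0$ is negligible in $L^2$, and by interpolation in every $L^2$ Sobolev space. The function $\cos(tD)\phi_j$ is supported in $\cB(o,|t|+R)$ for a fixed $R$. It differs from $(\phi^t+\phi^{-t})/2$ by an error negligible in $L^2$, uniformly in $t$. So (2) and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:L1}
\|\cos(tD)\phi_j\|_1\lesssim\La^{(n-1)/4}e^{\rho|t|},\qquad t\in\R .
\end{equation}

Put $W_j=W_{\phi_j}$. The operator $W_j^*W_j$ is $\BG$-invariant and has a smooth kernel supported in a fixed ball. So it equals $q_j^\circ(D)$, with $q_j^\circ\in PW$ of bounded type. Fix an even $\eta\in C_c^\infty(-1,1)$ with integral $1$, and define
\begin{equation}\label{e:q}
q_j(\la)=2q_j^\circ(\la)\int\eta(t)\cos^2(t\la)\,dt,\qquad\vartheta=1-\sum_{j\ge j_0}\beta_j^4q_j .
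\end{equation}

\begin{lem}\label{l:q}
The $q_j$ are strip symbols of bounded type, uniformly in $j$. Moreover $\|W_j\|_{2\to2}\lesssim1$ and $\vartheta\in PW$.
\end{lem}

\begin{proof}
The kernel of $\gamma(D)W_j^*W_j$ at the origin is $\langle\gamma(D)\phi_j,\phi_j\rangle$. Hence $q_j^\circ\,d\nu$ is the spectral measure of $\phi_j$. With $\psi_j=\psi(|\cdot|/\La)$, it follows that $q_j^\circ-\psi_j^2$ is negligible in $L^1((1+\la)^Nd\nu)$ for every $N$. We may replace $d\nu$ by $d\la$, because $|q_j^\circ|\le\|\phi_j\|_1^2\lesssim\La^n$ and $d\nu\asymp\la^2d\la$ near $0$. The same holds for $q_j-\psi_j^2$, since $2\int\eta(t)\cos^2(t\la)dt-1$ is a Schwartz function. So each of $\widehat{q_j^\circ}$ and $\widehat{q_j}$ is a fixed cutoff times $\widehat{\psi_j^2}$, plus a function of fixed support which is negligible in every $C^N$. This gives the first two claims, and also $|q_j-\psi_j^2|\lesssim\La^{-N}(1+|\la|)^{-N}$ on $\R$. By the choice of $\psi$, $\vartheta$ decreases rapidly, and its Fourier transform has compact support.
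\end{proof}

\subsection{Transference through wave packets}

\begin{pro}\label{p:trans}
If $m\in\cA_p$ and $\|m\beta_j^2\|_{\cA_p}\lesssim2^{-js_p}$, then the operators $B_j=(m\beta_j^2q_j)(D)$ form an admissible sequence.
\end{pro}

\begin{proof}
Let $M=m\beta_j^2$ and $F=\widehat M$. Then $F$ is even and integrable. Convolution with $e^{\pm\rho_pt}F$ has norm $O(\La^{-s_p})$ on $L^p(\R)$. Since $M(D)\cos(t'D)=\int F(t-t')\cos(tD)\,dt$, formula \eqref{e:q} gives
\[
B_jf=\mathcal T(F*\Xi),\qquad\Xi(t)=2\eta(t)W_j\cos(tD)f,\qquad\mathcal T\Upsilon=\int_\R\cos(tD)W_j^*\Upsilon(t)\,dt,
\]
where the convolution is in $t$. If $f$ is supported in a slab, then $F*\Xi$ is supported in the set of $(t,g)$ with $go$ in a fixed larger slab. For $\Upsilon$ with this support, \eqref{e:L1} and the dual form of Lemma \ref{l:Mor} give
\[
\|\mathcal T\Upsilon\|_1\lesssim\La^{(n-1)/4}\|e^{\rho|t|}\Upsilon\|_{L^1(\R\times\BG)},\qquad\|\mathcal T\Upsilon\|_2\lesssim\|\Upsilon\|_{L^2(\R\times\BG)}.
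\]
Interpolation with change of measure gives $\|\mathcal T\Upsilon\|_p\lesssim\La^{s_p/2}\|e^{\rho_p|t|}\Upsilon\|_p$. For each $g\in\BG$ we have $e^{\pm\rho_pt}(F*\Xi)=(e^{\pm\rho_pt}F)*(e^{\pm\rho_pt}\Xi)$. Therefore
\begin{equation}\label{e:trans}
\|B_jf\|_p\lesssim\La^{-s_p/2}\sup_{|t|\le1}\|W_j\cos(tD)f\|_{L^p(\BG)}.
\end{equation}
Fix $|t|\le1$ and let $w=\cos(tD)\phi_j$. Then $W_w=W_j\cos(tD)$ is uniformly bounded on $L^2$. By \eqref{e:trans} and interpolation, it remains to prove that, for $\La^{-1}\le\ell\le\La^{-1/2}$,
\begin{equation}\label{e:gain}
\|W_we\|_1\lesssim\La^{\frac{n-1}4}(\La\ell)^{-\vep}\ell^n,\qquad\|W_wP_{\ell^2}f\|_1\lesssim\La^{\frac{n-1}4}(\La\ell)^{-\vep}\|f\|_1,
\end{equation}
where $|e|\le\one_{\cB(y,\ell)}$ for some $y$. For \eqref{e:A1} one interpolates the map $(c_i)\mapsto W_w\sum c_ie_i$, with $e_i$ as in \eqref{e:cells}.

For the first bound let $\kappa=(\La\ell)^{1/(2n)}$ and
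\[
\Gamma=\{\|v\|\le\kappa\La^{-1/2},\ \min_\pm|u\pm t|\le\kappa\ell\}.
\]
Lemma \ref{l:wp}(1) gives $\|w\|_{L^1(\BX\setminus\Gamma)}\lesssim\La^{(n-1)/4}/\kappa$. The $\ell$-neighbourhood $\Gamma'$ of $\Gamma$ has measure $O(\kappa^n\ell\La^{-(n-1)/2})$. The elements $g$ with $g^{-1}y\notin\Gamma'$ contribute $O(\ell^n\La^{(n-1)/4}/\kappa)$ to $\|W_we\|_1$. By the Cauchy--Schwarz inequality, the others contribute at most a constant times
\[
|\Gamma'|^{1/2}\ell^{n/2}\lesssim\La^{(n-1)/4}\ell^n(\La\ell)^{1/4-(n-1)/2}.
\]

For the second bound we use Lemma \ref{l:hor} with $\sigma=u$. Define $\tilde\phi^t$ like $\phi^t$, with $\psi(\xi)/(i\xi)$ in place of $\psi(\xi)$. On a fixed ball, $d_x[u(\bar v^{-1}x)]=du+d_x\Theta$, and $\La^{1/2}\chi\,d_x\Theta$ is a bump in $\bar v$. So the proof of Lemma \ref{l:wp}(1) applies to $\tilde\phi^t$ and to $\La^{-1/2}(d\tilde\phi^t-\La\phi^tdu)$. Take for $w'$ the product of $(\tilde\phi^t+\tilde\phi^{-t})/2$ with a fixed cutoff equal to $1$ on the support of $w$. The hypothesis of Lemma \ref{l:hor} then holds with $A\lesssim\La^{(n-1)/4}$. This proves \eqref{e:gain}.
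\end{proof}

\subsection{Superpositions of spherical means}
In this subsection $n\ge4$ and $1<p<p_n$. Let $\cS_r$ be the mean over spheres of radius $r$, which has multiplier $\vp_\la(r)$. By \eqref{e:sph},
\begin{equation}\label{e:S2}
\|\beta_j(D)\cS_r\|_{2\to2}\lesssim\La^{-(n-1)/2}\delta(r)^{-1/2}.
\end{equation}
Put $\cE_jh=\int_0^\infty\beta_j(D)\cS_rh(\cdot,r)\,\delta(r)\,dr$. The next proof follows the scheme of \cite{HNS}. The slab is what makes the interactions at large distances summable.

\begin{pro}\label{p:HNS}
If $\Sigma$ is a slab and $h$ is supported in $\Sigma\times(0,\infty)$, then
\[
\|\cE_jh\|_p\lesssim\La^{-n/p'}\|h\|_{L^p(dy\,\delta(r)dr)}.
\]
\end{pro}

\begin{proof}
H\"older's inequality handles $r\le10/\La$. For $z=(y,r)$ with $y\in\Sigma$ and $r>10/\La$, put $dz=\La^{n+1}dy\,dr$, $V_z=\delta(r)/\La$ and $V(E)=\int_EV_z\,dz$. Let $F_z$ be $V_z$ times the kernel of $\beta_j(D)\cS_r$, centred at $y$. It is supported in the annulus $|d(\cdot,y)-r|\le1/\La$. A sphere of radius $r$ meets a ball of radius $1/\La$ in area $O(\La^{1-n})$, so $|F_z|\lesssim1$.

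The claim is that $h\mapsto G=\int h(z)F_z\,dz$ is bounded from $L^p(V_z\,dz)$ to $L^p(\BX)$, uniformly in $\La$. This is clear for $p=1$. By real interpolation it suffices to show that
\begin{equation}\label{e:rwt}
|\{|G|>t\}|\lesssim t^{-p_n}V(E)\qquad\text{if }|h|\le\one_E,\ t\ge1.
\end{equation}

Let $U=t^{p_n}$. Call a ball in $\BX\times\R$, with centre $z=(y,r)$ and radius $R\le\min(r,1)/10$, \emph{heavy} if it meets $E$ in $dz$-measure at least $U\La R$. This forces $\La R\gtrsim1$. Choose disjoint heavy balls whose fivefold dilates cover all heavy balls. The $F_{z'}$ with $z'$ in one such dilate are supported in a common annulus of measure $O(R\delta(r))=O(\La RV_z)$. So the part of $G$ coming from heavy balls is supported in a set of measure $O(V(E)/U)$, and we discard it. What remains of $E$ has the following property.
\begin{equation}\label{e:dens}
\begin{gathered}
\text{If $R\le1$, a set of diameter $O(R)$ on which $r\gtrsim R$}\\
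\text{meets $E$ in $dz$-measure $O(U\La R)$.}
\end{gathered}
\end{equation}
Put $\kappa=10\,U^{2/(n-1)}$. Since $t^{-2}\kappa=10\,t^{-p_n}$, it suffices to prove $\|G\|_2^2\lesssim\kappa V(E)$.

Let $E_i$ and $G_i$ be the parts of $E$ and $G$ with $i\kappa\le\La r<(i+1)\kappa$. By \eqref{e:S2} and the Cauchy--Schwarz inequality in $r$, $\|G_i\|_2^2\lesssim\kappa V(E_i)$. This takes care of $G_0$, and of $\langle G_i,G_{i'}\rangle$ for $|i-i'|\le1$. It remains to show that for each $z\in E$
\begin{equation}\label{e:Schur}
\int_{E\cap\{\kappa/\La\le r'\le r-\kappa/\La\}}|\langle F_z,F_{z'}\rangle|\,dz'\lesssim U\kappa^{-(n-3)/2}V_z\asymp\kappa V_z .
\end{equation}
Let $d=d(y,y')$. By the supports, only points with $d\ge(r-r')/2\ge\kappa/(2\La)$ and $|d-r|\le2r'$ contribute. By \eqref{e:sph},
\[
|\langle F_z,F_{z'}\rangle|=V_zV_{z'}\Big|\int_0^\infty\beta_j^2\,\vp_\la(r)\vp_\la(r')\vp_\la(d)\,d\nu\Big|
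\lesssim V_z\La^{-\frac{n-1}2}\Big(\frac{\delta(r')}{\delta(r)\delta(d)}\Big)^{1/2}.
\]
If $d,r'\ge1$, then \eqref{e:HC} and two integrations by parts in $\la$ give the additional factor $\sum_{\pm,\pm}(1+|d\pm r\pm r'|)^{-2}$. We distinguish three cases.

\emph{Case $d\le\min(r',1)$.} The points with $d\asymp R$ form a set as in \eqref{e:dens}. They contribute $O(V_zU(\La R)^{-(n-3)/2})$. Sum over dyadic $R\gtrsim\kappa/\La$.

\emph{Case $r'\le\min(d,1)$.} Here $\delta(d)\asymp\delta(r)$. The points with $r'\asymp R$ are covered by $O(\delta(r)R^{1-n})$ sets as in \eqref{e:dens}. They contribute at most a constant times
\[
\delta(r)R^{1-n}\cdot U\La R\cdot V_z(R/\La)^{(n-1)/2}\delta(r)^{-1}=V_zU(\La R)^{-(n-3)/2},
\]
and we sum as before.

\emph{Case $d,r'\ge1$.} Let $k$ and $l$ be the integer parts of $d$ and $r'$. Both $y$ and $y'$ lie in $\Sigma$. By \eqref{e:dist}, the points with given $k,l$ are covered by $O(e^{\rho k})$ sets of unit diameter. This count cancels the factor $\delta(d)^{-1/2}$. The total is at most a constant times
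\[
V_zU\La^{-\frac{n-3}2}\sum_{l\le r-\kappa/\La}e^{-\rho(r-l)}\sum_{k,\pm,\pm}(1+|k\pm r\pm l|)^{-2}
\lesssim V_zU\La^{-\frac{n-3}2}e^{-\rho\kappa/\La}\lesssim V_zU\kappa^{-\frac{n-3}2}.
\]
This proves \eqref{e:Schur}, and hence \eqref{e:rwt}.
\end{proof}

\begin{cor}\label{c:HNS}
Let $k_j$ be radial with $\|k_j\|_p\lesssim2^{jn/p'}$, and let $B_jf=\beta_j(D)(f*k_j)$. For $f$ supported in a slab the following hold.
\begin{enumerate}
\item $\|B_jf\|_p\lesssim\|f\|_p$.
\item If $2^{-j}\le\ell\le1$ and $k_j(r)=0$ for $r<\ell$, then \eqref{e:A1} holds for this $\ell$.
\item If every $k_j$ vanishes for $r<2$, then $(B_j)$ is admissible.
\end{enumerate}
\end{cor}

\begin{proof}
We have $B_jf=\cE_j(f\otimes k_j)$, which gives (1). Fix $p_1\in(p,p_n)$.

Let $r\ge\ell$, and let $e_i$ be as in \eqref{e:cells}. Then $\beta_j(D)\cS_re_i$ is supported in a set of measure $O(\ell\delta(r))$. By \eqref{e:S2}, its $L^1$ norm is $O((\La\ell)^{-(n-1)/2}\ell^n)$. Interpolate the map $(c_i(r))\mapsto\cE_j(\one_{r\ge\ell}\sum c_i(r)e_i)$ between the exponents $1$ and $p_1$. This gives (2).

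For (3), let $r\ge2$. Let $w$ be the kernel of $\beta_j(D)\cS_r$, and define $w^\flat$ likewise from $\la^{-2}\beta(\la)$. With $\partial$ the radial derivative,
\[
w=-\La^{-2}\big(\partial^2+(\delta'/\delta)\partial+\rho^2\big)w^\flat,\qquad\|w^\flat\|_1+\La^{-1}\|\partial w^\flat\|_1\lesssim1 .
\]
So Lemma \ref{l:hor} applies with $\sigma=|x|$, $w'=-\La^{-1}\partial w^\flat$ and $A\lesssim1$. Interpolating $h\mapsto\cE_j(\one_{r\ge2}P_{\ell^2}h)$ between $1$ and $p_1$ gives \eqref{e:A2}.
\end{proof}

\section{Summation over frequencies and slabs}\label{s:4}

\subsection{The global estimate}
Recall that $\vartheta$ and $q_j$ were defined in \eqref{e:q}.

\begin{pro}\label{p:glue}
Let $m\in\cA_p$. Then $(m\vartheta^2)(D)$ is bounded on $L^p(\BX)$. If in addition the sequence $B_j=(m\beta_j^2q_j)(D)$ is admissible, then $m(D)$ is bounded on $L^p(\BX)$.
\end{pro}

\begin{proof}
Assume first that $(B_j)$ is admissible, and put $\gamma_j=m\beta_j^4q_j$. We bound the finite sums $\sum_j\gamma_j(D)$ uniformly. They converge strongly on $L^2$ to $(m(1-\vartheta))(D)$.

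Let $f$ be bounded with compact support, and let $f^i$ be its restriction to $\Sigma_i=\{2^i\le e^u<2^{i+1}\}$. The isometry $a_{i\log2}$ maps $\Sigma_0$ onto $\Sigma_i$ and conjugates $Q_\tau$ to $Q_{4^i\tau}$. It commutes with every $\gamma(D)$ and $\gamma^0$. So estimates on $\Sigma_0$ carry over to all $\Sigma_i$ with the same constants. Let $\sigma_j=2^{C_0j}$, with $C_0$ large. By \eqref{e:Cal}, $\gamma_j(D)f=\mathrm I_j+\mathrm{II}_j+\mathrm{III}_j$, where
\begin{align*}
\mathrm I_j&=4\int_0^{\sigma_j}\sum_iQ_{4^i\tau}\,\gamma_j(D)\,Q_{4^i\tau}f^i\,\frac{d\tau}\tau,\\
\mathrm{II}_j&=4\int_{\sigma_j}^\infty\sum_iQ_{4^i\tau}\,(\gamma_j(D)-\gamma_j^0)\,Q_{4^i\tau}f^i\,\frac{d\tau}\tau,\\
\mathrm{III}_j&=\gamma_j^0\sum_iR_{ij}f^i,\qquad R_{ij}=P_{2\cdot4^i\sigma_j}+Q_{2\cdot4^i\sigma_j}.
\end{align*}

\emph{The terms $\mathrm{II}_j$.} Lemma \ref{l:ker} gives $\|k_{\gamma_j}\|_p\lesssim2^{Cj}$. Since $Q_\tau=2P_{\tau/2}Q_{\tau/2}$, Lemma \ref{l:comp} and \eqref{e:LP} give $\|\mathrm{II}_j\|_p\lesssim2^{Cj}\sigma_j^{-\vep}\|f\|_p$. We fix $C_0$ so that this is summable.

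\emph{The terms $\mathrm{III}_j$.} Their sum is $m^0\sum_ig^i$, where
\[
g^i=\sum_j(\beta_j^2q_j)^0R_{ij}(\beta_j^2)^0f^i .
\]
The sums $\sum\pm\beta_j^2$ and $\sum\pm\beta_j^2q_j$ satisfy Mikhlin's condition on $\R-i\rho_p$, uniformly in the signs. The $R_{ij}$ are dominated by the Hardy--Littlewood maximal operator of $\BN$. The Littlewood--Paley inequalities in $u$ and the Fefferman--Stein inequality in $v$ give
\[
\|g^i\|_p\lesssim\Big\|\Big(\sum_j|R_{ij}(\beta_j^2)^0f^i|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_j|(\beta_j^2)^0f^i|^2\Big)^{1/2}\Big\|_p\lesssim\|f^i\|_p .
\]
Each $g^i$ is supported within a bounded distance of $\Sigma_i$. Hence $\|\sum_j\mathrm{III}_j\|_p\lesssim\|m\|_{\cA_p}\|f\|_p$.

\emph{The terms $\mathrm I_j$.} Replace $\tau$ by $4^{-j}\tau$, write $\gamma_j(D)=\beta_j(D)B_j\beta_j(D)$, and apply both inequalities in \eqref{e:LP} under the integral. It then suffices to prove, for $f$ supported in $\Sigma_0$, that
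\begin{equation}\label{e:goal}
\Big(\sum_{j:\,4^j\sigma_j\ge\tau}\|B_j\beta_j(D)Q_{4^{-j}\tau}f\|_p^p\Big)^{1/p}\lesssim\min(\tau,\tau^{-1})^{\vep}\|f\|_p .
\end{equation}
Decompose $f=\sum f_\ell$ by Lemma \ref{l:atoms}, and put $A_{j,\ell}=\|B_j\beta_j(D)Q_{4^{-j}\tau}f_\ell\|_p$. We bound $A_{j,\ell}$ in two ways.

First, move $Q_{4^{-j}\tau}$ to the left and discard it. Apply \eqref{e:A1} at the scale $\max(\ell,2^{-j})$, and use \eqref{e:atoms}. This gives
\[
A_{j,\ell}\lesssim\min\big(2^j\ell,(2^j\ell)^{-1}\big)^\vep N_\ell .
\]

Second, we claim that $A_{j,\ell}\lesssim\min(\tau,\tau^{-1})^\vep N_\ell$. If $\tau\le2$, we let the factor $L$ in $Q_{4^{-j}\tau}$ fall on the kernel of $\beta_j(D)$. In a slab this costs $O(4^j)$. So $\|\beta_j(D)Q_{4^{-j}\tau}f_\ell\|_{p,2^{-j}}\lesssim\tau\|f_\ell\|_p$, and we apply \eqref{e:A1}. If $2\le\tau\le4^j\sigma_j$, put $\tau'=\min(\tau/2,2^j)$, so that $\tau'\gtrsim\tau^{1/(C_0+2)}$. Then $Q_{4^{-j}\tau}$ is the product of $P_{4^{-j}\tau'}$ and a uniformly bounded operator which preserves slabs. The claim follows from \eqref{e:A2}.

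The geometric mean of the two bounds, Young's inequality and \eqref{e:atoms} yield \eqref{e:goal}. Thus $(m(1-\vartheta))(D)$ is bounded.

\emph{The low frequencies.} Now assume only $m\in\cA_p$. Use the same three-term splitting for $\gamma=m\vartheta^2$, with $\sigma=1$. The second term is handled as above, and the third is bounded because $\gamma\in\cA_p$. For the first, let $f$ be supported in $\Sigma_0$. Lemmas \ref{l:ker} and \ref{l:comp}, applied to $m\vartheta$, give
\[
\|\gamma(D)Q_\tau f\|_p\lesssim\|\vartheta(D)Q_\tau f\|_p\lesssim\tau\|f\|_p,
\]
where the last step uses $k_\vartheta\in C_c^\infty$. So $(m\vartheta^2)(D)$ is bounded. The proof is finished by the identity
\begin{equation}\label{e:id}
m=(1+\vartheta)\,m(1-\vartheta)+m\vartheta^2.\qedhere
\end{equation}
\end{proof}

\subsection{The local estimate}

\begin{pro}\label{p:loc}
Let $n\ge4$ and $1<p<p_n$. Let the $k_j$ be radial and supported in a fixed ball $\cB(o,R)$, with $\|k_j\|_p\lesssim2^{jn/p'}$. Then $f\mapsto\sum_{j\ge j_0}\beta_j^3(D)(f*k_j)$ converges strongly on $L^2$ and is bounded on $L^p(\BX)$.
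\end{pro}

\begin{proof}
Since $p'>2n/(n-1)$, \eqref{e:sph} gives $\|\vp_\la\|_{L^{p'}(\cB(o,R))}\lesssim\la^{-n/p'}$. Hence
\begin{equation}\label{e:L2}
\sum_j|\beta_j(\la)|^3\int|k_j\vp_\la|\,dx\lesssim\sum_j|\beta_j(\la)|^3(2^j/\la)^{n/p'}\lesssim1 .
\end{equation}
This proves the claim on $L^2$. The operator enlarges supports by a bounded amount, so we may assume that $f$ is supported in $\Sigma_0$. Decompose $f$ by Lemma \ref{l:atoms}, and let
\[
g_I=\sum_{j:\,2^j\ell_I\ge1}\beta_j^3(D)\big(b_I*(k_j\one_{r<\ell_I})\big).
\]
Then $g_I$ is supported in $5\cB_I$, and $\|g_I\|_2\lesssim c_I|\cB_I|^{1/2}$ by \eqref{e:L2}. Let $M$ be the maximal operator over balls of radius at most $10$. Since $p'>2$,
\[
\sum_I\int|g_Ih|\lesssim\int\sum_Ic_I\one_{\cB_I}\,(M|h|^2)^{1/2}\lesssim\|f\|_p\|h\|_{p'}.
\]
So $\|\sum g_I\|_p\lesssim\|f\|_p$. What remains is
\[
\sum_{l\in\mathbb Z}\ \sum_{j\ge\max(l,j_0)}\beta_j^3(D)(f_{2^{l-j}}*k_{j,l}),
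\]
where $k_{j,l}=k_j\one_{r\ge2^{l-j}}$ for $l\ge0$, and $k_{j,l}=k_j$ for $l<0$. By Corollary \ref{c:HNS} and \eqref{e:atoms}, $\|\beta_j^2(D)(f_{2^{l-j}}*k_{j,l})\|_p\lesssim2^{-\vep|l|}N_{2^{l-j}}$. By \eqref{e:LP}, the inner sum has norm $O(2^{-\vep|l|}\|f\|_p)$, which is summable in $l$.
\end{proof}

\section{Proofs of the main results}\label{s:5}

We write $m=m_B$.

\subsection{Proof of Theorem \ref{t:1}}\label{s:pf1}
Normalize so that $\|(\omega_{s_p}m)(\cdot+i\rho_p)\|_{\cM_p}=1$. The functions $\omega_{-s_p}$ and $2^{js_p}\beta_j^2\omega_{-s_p}$ satisfy Mikhlin's condition on $\R+i\rho_p$, uniformly in $j$. Hence $\|m\|_{\cA_p}\lesssim1$ and $\|m\beta_j^2\|_{\cA_p}\lesssim2^{-js_p}$. Propositions \ref{p:trans} and \ref{p:glue} give $\|B\|_{p\to p}\lesssim1$.

To prove optimality, let $0\le s<s_p$ and $m(\la)=\cos(\la)/\omega_s(\la)$. Then $(\omega_sm)(\cdot+i\rho_p)$ is a combination of two exponentials, so it lies in $\cM_p$. Let $g$ be the kernel of $\beta_j^2(D)\cos D$, and let $\La=2^j$. We have $\|g\|_2^2\asymp\La^n$ and $\|g\|_\infty\lesssim\La^{(n+1)/2}$. For $|x|\ge1/2$ the second bound follows from \eqref{e:sph}. For $|x|\le1/2$, insert the integral formula for $\vp_\la$ and integrate by parts $n$ times in $\la$, using $|u(kx)\pm1|\ge1/2$.

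Now $g=m(D)(\omega_s\beta_j)(D)k_{\beta_j}$, and the $\La^{-s}\omega_s\beta_j$ are strip symbols uniformly in $j$. If $m(D)$ were bounded on $L^p$, we would have $\|g\|_p\lesssim\La^{s+n/p'}$, and so
\[
\La^n\lesssim\|g\|_p^p\|g\|_\infty^{2-p}\lesssim\La^{ps+n(p-1)+(2-p)(n+1)/2}=\La^{n+p(s-s_p)}.
\]
This fails for large $j$.\qed

\subsection{Proof of Theorem \ref{t:2}}
Condition (2) is clearly necessary, and (1) is necessary by Corollary \ref{c:nec}.

Conversely, assume (1) and (2). Write $k_{\beta_j}=-\int_0^{2^{-j}}k_{\beta_j}'(r)\one_{\cB(o,r)}\,dr$. Then (2) gives $\|Bk_{\beta_j}\|_p\lesssim2^{jn/p'}$. The $q_j$ are strip symbols uniformly in $j$. So the kernel $k_j$ of $(m\beta_jq_j)(D)$ satisfies
\begin{equation}\label{e:kj}
\|k_j\|_p\lesssim2^{jn/p'}.
\end{equation}
Fix a large $R$, and define $m_1$ and $m_2$ by
\[
m_1(D)f=\sum_{j\ge j_0}\beta_j^3(D)\big(f*(k_j\one_{r<R})\big),\qquad m_2=m(1-\vartheta)-m_1 .
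\]
By Proposition \ref{p:loc}, $m_1(D)$ is bounded on $L^p$, so $m_1$ satisfies (1) and (2). Hence $m_2$ satisfies them too. Therefore \eqref{e:kj} also holds for the kernels of $(m_2\beta_jq_j)(D)$.

The kernel of $m_2(D)$ is $\sum_j\beta_j^3(D)(k_j\one_{r\ge R})$, which vanishes for $r<R-2$. The $\beta_jq_j$ have bounded type. So if $R$ is large enough, the kernels of $(m_2\beta_jq_j)(D)$ vanish for $r<2$. By Corollary \ref{c:HNS}(3), the sequence $(m_2\beta_j^2q_j)(D)$ is admissible. Proposition \ref{p:glue} now shows that $m_2(D)$ and $(m\vartheta^2)(D)$ are bounded on $L^p$. By \eqref{e:id}, so is $B$.\qed

\begin{thebibliography}{99}

\bibitem{A} J.-Ph. Anker, \textit{$L_p$ Fourier multipliers on Riemannian symmetric spaces of the noncompact type}, Ann. of Math. \textbf{132} (1990), 597--628.

\bibitem{CMW} D. Celotto, S. Meda and B. Wr\'obel, \textit{$L^p$ spherical multipliers on homogeneous trees}, Studia Math. \textbf{247} (2019), 175--190.

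\bibitem{CS} J.-L. Clerc and E.M. Stein, \textit{$L^p$ multipliers for noncompact symmetric spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 3911--3912.

\bibitem{CW} R.R. Coifman and G. Weiss, Transference Methods in Analysis, Amer. Math. Soc., 1976.

\bibitem{De} J. Denson, \textit{Multipliers for spherical harmonic expansions}, arXiv:2410.23505.

\bibitem{FS} G.B. Folland and E.M. Stein, Hardy Spaces on Homogeneous Groups, Princeton Univ. Press, 1982.

\bibitem{GS} G. Garrig\'os and A. Seeger, \textit{Characterizations of Hankel multipliers}, Math. Ann. \textbf{342} (2008), 31--68.

\bibitem{GMM} S. Giulini, G. Mauceri and S. Meda, \textit{$L^p$ multipliers on noncompact symmetric spaces}, J. reine angew. Math. \textbf{482} (1997), 151--175.

\bibitem{Ha} M. Haase, \textit{A transference principle for general groups and functional calculus on UMD spaces}, Math. Ann. \textbf{345} (2009), 245--265.

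\bibitem{HPR} A. Hassell, P. Portal and J. Rozendaal, \textit{Off-singularity bounds and Hardy spaces for Fourier integral operators}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5773--5832.

\bibitem{H} S. Helgason, Geometric Analysis on Symmetric Spaces, Amer. Math. Soc., 1994.

\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \textit{Radial Fourier multipliers in high dimensions}, Acta Math. \textbf{206} (2011), 55--92.

\bibitem{I1} A.D. Ionescu, \textit{Fourier integral operators on noncompact symmetric spaces of real rank one}, J. Funct. Anal. \textbf{174} (2000), 274--300.

\bibitem{I2} A.D. Ionescu, \textit{Singular integrals on symmetric spaces of real rank one}, Duke Math. J. \textbf{114} (2002), 101--122.

\bibitem{SSS} A. Seeger, C.D. Sogge and E.M. Stein, \textit{Regularity properties of Fourier integral operators}, Ann. of Math. \textbf{134} (1991), 231--251.

\bibitem{Sm} H.F. Smith, \textit{A Hardy space for Fourier integral operators}, J. Geom. Anal. \textbf{8} (1998), 629--653.

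\bibitem{ST} R.J. Stanton and P.A. Tomas, \textit{Expansions for spherical functions on noncompact symmetric spaces}, Acta Math. \textbf{140} (1978), 251--276.

\bibitem{WY} Y. Wang and L. Yan, \textit{Local smoothing estimates for the wave equation on hyperbolic spaces}, arXiv:2612.07316.

\bibitem{W} B. Wr\'obel, \textit{Improved multiplier theorems on rank one noncompact symmetric spaces}, arXiv:2305.06039.

\end{thebibliography}
\end{document}
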